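\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\law}{law}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{qst}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Existence and non-existence of universal systems]{Existence and non-existence of universal systems for amenable group actions}
\author{Claude}
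\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite countable amenable group. A topological $G$--system is universal for a class of ergodic actions if its ergodic measures give exactly this class. We prove that a class closed under factors and ergodic joinings has a universal system if and only if it is determined by a semicontinuous functional of Gowers--Host--Kra type. In particular, the class generated by any ergodic action has one. We also prove that $K$--actions have no universal system, although Bernoulli actions do. For $G=\Z$, a system that realizes all $K$--automorphisms has every ergodic zero entropy automorphism as a factor. Finally, we show that the theorem of Serafin and Veprev on zero entropy systems remains true for automorphisms whose scaling entropy grows arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}

This work is about the following problem: which classes of ergodic actions consist precisely of the ergodic measures of one topological system? By the theorems of J.~Serafin~\cite{S} and G.~Veprev~\cite{V1,V2}, the class of zero entropy actions does not. We give a necessary and sufficient condition for all classes that, like this one, are closed under factors and ergodic joinings (Theorem~\ref{thm_crit}). We then settle the problem for the classical mixing properties, which are not preserved by joinings (Theorem~\ref{thm_K}). The main tool in both parts is the maximal correlation of a stationary process with a topological system, viewed as a semicontinuous affine function of the process.

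The same tool gives a sharp form of the zero entropy theorem. The known proofs use actions whose complexity is nearly exponential. Theorem~\ref{thm_slow} shows that, for automorphisms, any unbounded growth is enough.

\subsection{Classical notions}
Throughout, $G$ is an infinite countable amenable group with a fixed left F\o lner sequence $\{F_n\}$. An \emph{action} is a measure--preserving action of $G$ on a standard probability space, possibly with atoms. A \emph{topological system} is an action of $G$ by homeomorphisms of a nonempty compact metrizable space $X$. We write $P(X)$ for the compact space of probability measures on $X$, and $M(X)$ for the set of invariant ones.

\subsubsection{Processes and joinings}
An \emph{observable} is a measurable map $f$ from an action $(Y,\nu)$ to a compact metrizable space $A$. Its \emph{process} is $(f(gy))_{g\in G}$. The distribution of the process is denoted by $\law(f)$. It belongs to $M(A^G)$, where $G$ acts by $(h\omega)(g)=\omega(gh)$.

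We use two standard facts without further comment. A joining of factors lifts, relatively independently, to a joining of the actions. An ergodic factor of an action is a factor of almost every ergodic component of that action.

\subsubsection{Ergodic theory of amenable groups}
A \emph{$K$--action} is a free action all of whose nontrivial factors have positive entropy. We need the following known results.

\begin{enumerate}
\item[(F1)] For a free action, a finite set $E\subset G$ and $\delta>0$, there are finitely many finite sets $S_i\subset G$ and measurable sets $Q_i$ such that the \emph{levels} $gQ_i$, $g\in S_i$, are pairwise disjoint, and those with $Eg\subset S_i$ have total measure greater than $1-\delta$ (see~\cite{OW1,CJ}).
\item[(F2)] Every F\o lner sequence has a tempered subsequence. The pointwise ergodic theorem in $L^1$ holds along such a subsequence~\cite{L}.
\item[(F3)] Nontrivial Bernoulli actions are $K$--actions, and $K$--actions are disjoint from actions of zero entropy. The Pinsker factor of the product of a free ergodic action $Y$ and a Bernoulli action is the Pinsker factor of $Y$ (see~\cite{GTW}).
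\end{enumerate}

\subsubsection{Scaling entropy}
Let $\rho$ be a bounded measurable metric on $(Y,\nu)$ that is separable on a set of full measure. Denote by $\Ent_\eps(Y,\nu,\rho)$ the binary logarithm of the least number of measurable sets of diameter less than $\eps$ whose union has measure greater than $1-\eps$. Put
\[
G^n_{av}\rho(y,y')=\frac1{|F_n|}\sum_{g\in F_n}\rho(gy,gy').
\]
We say that the action has \emph{scaling entropy $o(\phi)$} if $\Ent_\eps(Y,\nu,G^n_{av}\rho)=o(\phi(n))$ for every $\eps>0$. This notion goes back to A.~Vershik. By a theorem of P.~Zatitskiy it does not depend on $\rho$ (see~\cite{Z} and \cite[Section~2]{V1}). Zero entropy is equivalent to scaling entropy $o(|F_n|)$, see~\cite{V1}.

\subsection{Universal systems}

\begin{defn}
A topological system $X$ is \emph{universal} for a class $\mathcal S$ of ergodic actions if the actions $(X,\mu)$ with ergodic $\mu\in M(X)$ are, up to isomorphism, exactly the members of $\mathcal S$.
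\end{defn}

\begin{qst}
Which classes of ergodic actions have a universal system?
\end{qst}

B.~Weiss asked this for the class of zero entropy. The negative answer was obtained in~\cite{S} for $\Z$, in~\cite{V1} for non--periodic amenable groups, and in~\cite{V2} for all infinite amenable groups. T.~Downarowicz and J.~Serafin~\cite{DS} constructed universal systems for nondegenerate intervals of entropy values.

We call a nonempty class $\cF$ of ergodic actions \emph{characteristic} if it is closed under factors and ergodic countable joinings. Every ergodic action then has a largest factor in $\cF$, denoted by $\cA_\cF$. Motivated by Sarnak's conjecture, J.~Aaronson, A.~Danilenko, J.~Ku\l aga-Przymus and M.~Lema\'nczyk~\cite{ADKL} recently raised the problem of determining which characteristic classes have universal systems. (They also allow non--ergodic actions.) For $G=\Z$ they constructed such systems for the class generated by an automorphism with minimal self--joinings, and for discrete spectrum with eigenvalues in a $\sigma$--compact group $\Lambda$. They left the case of a general Borel group $\Lambda$ open. Our answer uses the following notion.

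\begin{defn}\label{def_unif}
A \emph{uniformity functional} for a characteristic class $\cF$ assigns a number $N(f)\in[0,\infty)$, depending only on $\law(f)$, to every bounded real observable $f$ on every action, in such a way that the following conditions hold.
\begin{enumerate}
\item[(U1)] For each $R>0$, the function $N$ is affine and upper semicontinuous on $M([-R,R]^G)$.
\item[(U2)] On each action, $f\mapsto N(f)$ is convex, and it is Lipschitz for the $L^1$--norm on each ball of $L^\infty$.
\item[(U3)] On each ergodic action, $N(f)=0$ if and only if $\Ex(f\mid\cA_\cF)=0$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm_crit}
For a characteristic class $\cF$ the following conditions are equivalent.
\begin{enumerate}
\item The class $\cF$ has a universal system.
\item The class $\cF$ is the smallest characteristic class containing the ergodic measures of some topological system $X$.
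\item The class $\cF$ has a uniformity functional.
\end{enumerate}
If $X$ is as in \textup{(2)}, then $P(X^\N)$ is universal for $\cF$.
\end{thm}

\begin{cor}\label{cor_crit}
\begin{enumerate}
\item The characteristic class generated by any countable family of ergodic actions has a universal system.
\item For $G=\Z$ and each $k\ge 1$, the class of inverse limits of ergodic $k$--step nilsystems has a universal system.
\item Let $\Lambda$ be a subgroup of the circle. The class of ergodic automorphisms with discrete spectrum contained in $\Lambda$ has a universal system if and only if $\Lambda$ is $\sigma$--compact.
\end{enumerate}
\end{cor}

The sufficiency in (3) is the result of~\cite{ADKL} mentioned above.

By~\cite{S}, a system that realizes all zero entropy automorphisms must also carry positive entropy. The next theorem goes in the opposite direction.

\begin{thm}\label{thm_K}
Let $X$ be a topological system such that every $K$--action is a factor of $(X,\mu)$ for some $\mu\in M(X)$.
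\begin{enumerate}
\item No free ergodic action is disjoint from all ergodic measures of $X$.
\item If $G=\Z$, then every ergodic automorphism of zero entropy is a factor of an ergodic measure of $X$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor_K}
The class of Bernoulli actions, including the one--point action, has a universal system. The class of $K$--actions, with or without the one--point action, has none. For $G=\Z$ there is no universal system for the mixing, the weakly mixing, or the totally ergodic automorphisms.
\end{cor}

\begin{thm}\label{thm_slow}
Let $\phi(n)\to\infty$, and suppose that $G$ has at least one free ergodic action with scaling entropy $o(\phi)$. Let $X$ be a topological system such that every ergodic action with scaling entropy $o(\phi)$ is a factor of $(X,\mu)$ for some $\mu\in M(X)$. Then $X$ has positive topological entropy.
\end{thm}

The case $\phi(n)=|F_n|$ gives the theorem of~\cite{S,V1,V2}. For $G=\Z$ every $\phi\to\infty$ is allowed, since a rotation has bounded scaling entropy. This cannot be improved. Bounded scaling entropy means discrete spectrum~\cite{VPZ}, and that class has a universal system, necessarily of zero entropy.

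\begin{rem}
We do not obtain a criterion for arbitrary non--characteristic classes. We also do not know whether part~(2) of Theorem~\ref{thm_K} holds for all amenable groups.
\end{rem}

\section{Processes and correlations}

\subsection{Two approximation lemmas}
Both lemmas are versions of the usual copying argument on Rokhlin towers.

\begin{lm}\label{lm_copy}
Let $f$ be a finite--valued observable on a free action, let $A$ be finite, and let $m\in M(A^G)$. Then there are $A$--valued observables $b$ on the same action with $\law(f,b)$ arbitrarily close to $\law(f)\times m$.
\end{lm}

\begin{proof}
Take the sets from (F1). Divide each $Q_i$ into parts on which the word $(f(gy))_{g\in S_i}$ is constant. Divide each part into subsets indexed by the words $w\in A^{S_i}$, with relative measures $m([w])$. For $y$ in the subset indexed by $w$ and $g\in S_i$, put $b(gy)=w(g)$. Define $b$ arbitrarily elsewhere. On the union of the levels with $Eg\subset S_i$, the restrictions of the two processes to $E$ are independent, and the second one is distributed according to $m$. Since $E$ and $\delta$ are arbitrary, the lemma follows.
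\end{proof}

\begin{lm}\label{lm_lift}
Let $I$ and $J$ be compact intervals. Suppose that $\lambda\in M(I^G\times J^G)$ has second marginal $m$, and that $m_n\to m$ in $M(J^G)$. Then there are invariant measures $\lambda_n\to\lambda$ with second marginals $m_n$.
\end{lm}

\begin{proof}
It suffices to find $\lambda_n$ in a given neighbourhood of $\lambda$ for all large $n$. Denote the coordinate processes by $x$ and $y$. Fix a finite set $E\ni e$ and $\delta>0$. Let $y\mapsto\bar y$ be a finite--valued rounding of $J$, with error less than $\delta$, whose discontinuities form a null set for the one--dimensional marginal of $m$.

Applying (F1) to an auxiliary free action, we obtain an invariant random family of disjoint tiles $S_ig\subset G$, such that $E$ lies in one tile with probability greater than $1-\delta$. Choose $y$ with distribution $m_n$, independently of the tiles. On each tile, independently, choose $x$ according to its $\lambda$--conditional distribution given the word $\bar y$ on that tile. Off the tiles, and where this distribution is undefined, give $x$ a fixed value.

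The joint distribution $\lambda_n$ of $(x,y)$ is invariant. Conditionally on $E$ lying in a given tile, the distribution of $(x,\bar y)|_E$ converges to its $\lambda$--distribution as $n\to\infty$. It remains to take $E$ large and $\delta$ small.
\end{proof}

\subsection{Correlation with a topological system}
Let $X$ be a topological system, and let $u\colon X\to[-1,1]$ be continuous. For a bounded real observable $f$ on an action $Y$, define
\[
C_u(f)=\sup_\lambda\int f(y)u(z)\,d\lambda(y,z),
\]
where $\lambda$ runs over the joinings of $Y$ with all measures in $M(X)$. Let $N_u$ be the same functional for the function $(z,\sigma)\mapsto\sigma u(z)$ on $X\times\{\pm1\}$, where $G$ acts trivially on the sign. We always denote by $\{u_i\}$ a dense sequence in $C(X,[-1,1])$.

\begin{lm}\label{lm_corr}
\begin{enumerate}
\item The numbers $C_u(f)$ and $N_u(f)$ depend only on $\law(f)$. They are affine and upper semicontinuous on $M([-R,R]^G)$.
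\item On each action, $N_u$ is a seminorm and $C_u(f)\le N_u(f)\le\|f\|_1$.
\item If $f$ takes the values $\pm1$ and its process is a factor of an invariant measure on $X$, then $\sup_iC_{u_i}(f)=1$.
\end{enumerate}
\end{lm}

\begin{proof}
Since joinings lift, $C_u(f)$ is the maximum of a continuous affine function over the measures in $M([-R,R]^G\times X)$ with first marginal $\law(f)$. Upper semicontinuity follows by compactness.

Let $m=tm_1+(1-t)m_2$ with $0<t<1$. A convex combination of joinings for $m_1$ and $m_2$ with these weights is a joining for $m$. Every joining for $m$ arises in this way, as we see by multiplying it by the invariant densities $dm_i/dm$. This proves (1).

Part (2) follows from the definition and the symmetry $\sigma\mapsto-\sigma$. For (3), use the graph joining and approximate $f$ by the functions $u_i$ in $L^1$.
\end{proof}

\subsection{Slow observables and their products}\label{sec_prod}
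We call an observable $s$ \emph{$(E,\delta)$--slow} if
\[
\nu\{y\colon s(gy)=s(y)\text{ for all }g\in E\}>1-\delta .
\]
``Arbitrarily slow'' means that the finite set $E$ and the number $\delta>0$ may be prescribed. Apply Lemma~\ref{lm_copy} to measures supported on constant sequences. It shows that a free action has arbitrarily slow observables whose distribution is as close as we wish to a given distribution on a finite set.

We will choose sequences of arbitrarily slow observables $s_t$ inductively. After step $t$ we may require the whole tail $(s_\tau)_{\tau>t}$ to be $(E,\delta)$--slow, with $E$ and $\delta$ depending on the choices already made. It suffices to make each later $s_\tau$ be $(E,2^{-\tau}\delta)$--slow. Each step is then subject to finitely many requirements.

Suppose that $s_t\colon Y\to\{\pm1\}$ satisfy $\sum_t\nu\{s_t\circ g\ne s_t\}<\infty$ for every $g$. Put $f_t=\prod_{\tau\le t}s_\tau$. Define an action on $\widehat Y=Y\times\{\pm1\}$, with the uniform measure on the second factor, by
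\[
g(y,\sigma)=\Big(gy,\ \sigma\prod_t s_t(gy)s_t(y)\Big).
\]
We call the observable $x(y,\sigma)=\sigma$ the \emph{infinite product} of the $s_t$. For $\hat y=(y,\sigma)$,
\begin{equation}\label{eq_prod}
x(g\hat y)=\sigma f_t(y)\cdot f_t(gy)\qquad\text{if }s_\tau(gy)=s_\tau(y)\text{ for all }\tau>t .
\end{equation}
The sign $\sigma f_t(y)$ is uniform and independent of $y$. Hence $\law(x)$ is as close as we wish to $\frac12(\law(f_t)+\law(-f_t))$, provided the tail after $t$ is slow enough.

\section{Two constructions of topological systems}

\subsection{Quasifactors}
Invariant measures on $P(X)$ were introduced by E.~Glasner~\cite{Gl} under the name of quasifactors. Their relation to infinite self--joinings, which is the content of the next proof, is well known (see~\cite{GW,LPT}).

\begin{lm}\label{lm_quasi}
The system $P(X^\N)$ is universal for the smallest characteristic class containing the ergodic measures of $X$.
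\end{lm}

\begin{proof}
Put $Z=X^\N$, so that $Z^\N\cong Z$. Let $\cF$ be the class of factors of ergodic measures on $Z$. It contains the ergodic measures of $X$, and it lies in every characteristic class that contains them. An ergodic countable joining of members of $\cF$ is a factor of an invariant measure on $Z^\N$, and therefore of an ergodic one. So $\cF$ is the class in the statement.

Let $Y$ be a factor of $(Z,\mu)$, and let $\mu_y$ be the conditional measures. The map $y\mapsto\mu_y$ is equivariant, and it is injective on a set of full measure. Thus $Y$ is isomorphic to an invariant measure on $P(Z)$.

Conversely, let $\vartheta$ be an ergodic measure on $P(Z)$. The measure $\int p^{\otimes\N}\,d\vartheta(p)$ on $Z^\N$ is invariant. By the law of large numbers, the equivariant map $(z_i)\mapsto\lim_n\frac1n\sum_{i\le n}\delta_{z_i}$ sends it to $\vartheta$. Hence $\vartheta\in\cF$.
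\end{proof}

\subsection{Selecting measures by a semicontinuous function}
For free zero--dimensional systems, closed faces of the simplex of invariant measures were modelled by topological systems in~\cite{D,FH}. The next lemma selects more general sets of measures and needs no freeness. The price is one additional fixed point.

\begin{lm}\label{lm_cut}
Let $\Omega$ be a topological system, and let $\Phi\colon M(\Omega)\to[0,\infty]$ be affine and lower semicontinuous. Then the class consisting of the one--point action and all ergodic $(\Omega,\mu)$ with $\Phi(\mu)<\infty$ has a universal system.
\end{lm}

\begin{proof}
We may assume that $\Phi$ is finite somewhere. We first find continuous functions $V_1\le V_2\le\dots$ on $\Omega$ such that $V=\sup_nV_n$ satisfies
\begin{equation}\label{eq_pot}
\Phi(\mu)=\int V\,d\mu,\qquad\mu\in M(\Omega).
\end{equation}
Being convex and lower semicontinuous, $\Phi$ is the supremum of its strict minorants of the form $\mu\mapsto\int W\,d\mu$ with $W\in C(\Omega)$. The convex hull of the graphs of two such minorants is compact. Since $\Phi$ is affine, this hull is disjoint from the closed convex epigraph of $\Phi$. A strictly separating hyperplane is not vertical, because $\Phi$ is finite somewhere. So it gives a strict minorant that exceeds both of them.

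By the Lindel\"of property, there are continuous $W_n$ such that $\int W_n\,d\mu$ strictly increases to $\Phi(\mu)$ for every $\mu$. The function $W_{n+1}-W_n$ has positive integral for all invariant measures, so one of its F\o lner averages is positive everywhere. Put $V_1=W_1$ and let $V_{n+1}-V_n$ be this average. This gives~\eqref{eq_pot}.

Let finite sets $E_n$ increase to $G$. Choose a tempered two--sided F\o lner sequence $\{L_n\}$, and write $A_nW(\omega)=|L_n|^{-1}\sum_{g\in L_n}W(g\omega)$. Passing to a subsequence of $\{L_n\}$ and using its right invariance, we may assume that
\[
|A_nV_n(h\omega)-A_nV_n(\omega)|\le2^{-n},\qquad h\in E_n,\ \omega\in\Omega .
\]
Fix $R\in\N$ and put $\chi_n=\min\{1,\max\{0,R+1-A_nV_n\}\}$. Consider the pairs $(\omega,w)$, where $w=(w_n(g))\in[0,1]^{\N\times G}$, such that for all $n$ and $g$
\begin{equation}\label{eq_w}
w_n(g)=\chi_n(g\omega)\,w_{n+1}(g),\qquad |w_n(hg)-w_n(g)|\le2^{1-n}\quad(h\in E_n).
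\end{equation}
They form a compact invariant set. Let $U_R$ be its open invariant subset on which $w$ is not identically zero. Let $X$ be the one--point compactification of $\bigsqcup_RU_R$. The added point carries the one--point action.

Every other ergodic measure on $X$ is carried by some $U_R$. Let $\mu$ be its projection to $\Omega$. By~\eqref{eq_w}, $w_n(g)$ increases in $n$ to a limit that does not depend on $g$. This limit is a positive invariant function on $U_R$, so it equals a constant $c>0$ almost everywhere. Then
\[
w_n(g)=c\prod_{k\ge n}\chi_k(g\omega),
\]
and the projection to $(\Omega,\mu)$ is an isomorphism. Moreover, almost surely $\chi_n(\omega)>0$ for all large $n$. For a fixed $k$ and large $n$ this gives $A_nV_k\le A_nV_n<R+1$. By (F2), $\int V_k\,d\mu\le R+1$ for every $k$. Hence $\Phi(\mu)<\infty$.

Conversely, let $\mu$ be ergodic with $\Phi(\mu)<R$. By (F2), $A_nV_n\le A_nV\to\Phi(\mu)$ almost surely, so $\chi_n(\omega)=1$ for all large $n$. The numbers $w_n(g)=\prod_{k\ge n}\chi_k(g\omega)$ satisfy~\eqref{eq_w}, and almost surely they are not all zero. They define an isomorphic lift of $\mu$ to $U_R$.
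\end{proof}

\begin{rem}
Let $\mathcal C$ be a compact set of ergodic measures. The measures whose ergodic decomposition is carried by $\mathcal C$ form a closed face of $M(\Omega)$. Put $\Phi=0$ on this face and $\Phi=\infty$ elsewhere. Lemma~\ref{lm_cut} then shows that $\mathcal C$, together with the one--point action, has a universal system.
\end{rem}

\section{Proof of the criterion}

Lemma~\ref{lm_quasi} gives the implication $(2)\Rightarrow(1)$ of Theorem~\ref{thm_crit} and its last assertion. To pass from (3) to (2) we use convex duality, in the spirit of the dual uniformity norms (see~\cite{Go,HK2}).

\begin{proof}[Proof of $(1)\Rightarrow(3)$]
Let $X$ be universal for $\cF$, and put $N=\sum_i2^{-i}N_{u_i}$. Conditions (U1) and (U2) follow from Lemma~\ref{lm_corr}. Let $f$ be a bounded observable on an ergodic action $Y$.

Suppose that $\Ex(f\mid\cA_\cF)\ne0$. Realize $\cA_\cF$ as a measure on $X$. In the graph joining, $f$ has nonzero correlation with some $u_i$. So $N(f)>0$.

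Suppose that $\Ex(f\mid\cA_\cF)=0$. Let $\lambda$ join $Y$ with an invariant measure on $X'=X\times\{\pm1\}$, and let $\lambda_y\in P(X')$ be the conditional measures. The system $P(X')$ embeds in $P((X')^\N)$. By Lemma~\ref{lm_quasi}, the factor $y\mapsto\lambda_y$ belongs to $\cF$. Hence $y\mapsto\int\sigma u_i(z)\,d\lambda_y(z,\sigma)$ is $\cA_\cF$--measurable, and therefore orthogonal to $f$. So $N(f)=0$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Let $N$ be a uniformity functional. For $m\in M([-1,1]^G)$ define
\[
\Phi(m)=\sup\big(\Ex\,xv-N(x)\big),
\]
where the supremum is over all pairs of bounded real observables $x,v$ on a common action with $\law(v)=m$. Taking $x=0$ shows that $\Phi\ge0$.

The function $\Phi$ is affine. Indeed, the expression in parentheses is affine in $\law(x,v)$, and joint laws can be combined and decomposed as in Lemma~\ref{lm_corr}. It is also lower semicontinuous. Let $m_n\to m$ and fix a pair $(x,v)$ as above. Lemma~\ref{lm_lift} gives uniformly bounded pairs $(x_n,v_n)$ with $\law(v_n)=m_n$ whose laws converge to $\law(x,v)$. By (U1),
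\[
\liminf_n\Phi(m_n)\ge\lim_n\Ex\,x_nv_n-\limsup_nN(x_n)\ge\Ex\,xv-N(x).
\]
Let $X$ be the system given by Lemma~\ref{lm_cut} for this $\Phi$.

First we show that the ergodic measures of $X$ lie in $\cF$. Let $m$ be ergodic with $\Phi(m)<\infty$. Let $v$ be the coordinate at $e$, and put $x=v-\Ex(v\mid\cA_\cF)$. By (U3), $N(tx)=0$ for every $t>0$. Hence $t\|x\|_2^2\le\Phi(m)$ for every $t$, and $x=0$. Thus $m\in\cF$.

To show that these measures generate $\cF$, we need the inequality
\begin{equation}\label{eq_jensen}
N\big(\Ex(x\mid\mathcal B)\big)\le N(x)
\end{equation}
for any factor $\mathcal B$ of any action. Take infinitely many copies of $x$ that are relatively independent over $\mathcal B$. Their averages are uniformly bounded and converge to $\Ex(x\mid\mathcal B)$ in $L^1$. So~\eqref{eq_jensen} follows from (U2).

Now let $Y\in\cF$. Let $\mathcal B$ be the factor generated by all observables $v\colon Y\to[-1,1]$ with $\Phi(\law(v))<\infty$. Countably many of them suffice, so $\mathcal B$ is an ergodic joining of ergodic measures of $X$. It remains to prove that $\mathcal B$ is the whole of $Y$.

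Otherwise there is a bounded $f\ne0$ with $\Ex(f\mid\mathcal B)=0$. By (U3), $N(f)>0$. By (U2) and the Hahn--Banach theorem, there is a linear functional $\ell$ on $L^\infty(Y)$ with
\begin{equation}\label{eq_subgrad}
N(x)\ge N(f)+\ell(x-f),\qquad x\in L^\infty(Y).
\end{equation}
The Lipschitz condition gives $|\ell(x)|\le c\|x\|_1$ for some $c\ge1$. Thus $\ell(x)=c\,\Ex\,xv$ with $|v|\le1$. Since $N\ge0$, for every $x\in L^\infty(Y)$ we have
\[
\Ex\,xv-N(x)\le c^{-1}\big(\ell(x)-N(x)\big)\le c^{-1}\big(\ell(f)-N(f)\big).
\]
By~\eqref{eq_jensen}, in the definition of $\Phi(\law(v))$ we may replace $x$ by its conditional expectation given the process of $v$. That is an observable on $Y$. Hence $\Phi(\law(v))<\infty$, so $v$ is $\mathcal B$--measurable and $\ell(f)=0$. But~\eqref{eq_subgrad} with $x=0$ gives $\ell(f)\ge N(f)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_crit}]
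(1) Realize each action as a measure on $[0,1]^G$, and apply the remark after Lemma~\ref{lm_cut} to this single measure. The one--point compactification of the disjoint union of the resulting systems satisfies condition~(2) of Theorem~\ref{thm_crit}.

(2) Let $N_j(f)$ be the $2^j$-th power of the $j$-th Host--Kra seminorm, with $N_0(f)=\int f$. By~\cite{HK1,HK2}, the class is characteristic and $N_{k+1}$ satisfies (U3). The functional $N_{k+1}$ is a power of a seminorm. It is also the integral of a product of $2^{k+1}$ copies of $f$ over a self--joining. This gives (U2). The mean ergodic theorem for the $j$-th cubic measure gives
\[
N_{j+1}(f)=\lim_n\frac1{n^2}\sum_{0\le a,b<n}N_j\big((f\circ T^a)(f\circ T^b)\big),
\]
and the limit equals the infimum over $n$. Condition (U1) follows by induction on $j$.

(3) Suppose that $\Lambda$ is a union of compact sets $\Lambda_i$, $i\in\N$. Consider the maps $(\alpha,z)\mapsto(\alpha,\alpha z)$ on $\Lambda_i\times\mathbb T$. The one--point compactification of their disjoint union satisfies condition~(2) of Theorem~\ref{thm_crit}.

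Conversely, let $X$ be universal. Denote by $\varsigma_{i,\mu}$ the spectral measure of $u_i$ with respect to $\mu\in M(X)$. It depends on $\mu$ continuously, and it is the average of the spectral measures over the ergodic components of $\mu$. Therefore
\[
\Lambda=\bigcup_{i,k}\big\{\alpha\colon\varsigma_{i,\mu}(\{\alpha\})\ge1/k\text{ for some }\mu\in M(X)\big\}.
\]
The function $(\alpha,\mu)\mapsto\varsigma_{i,\mu}(\{\alpha\})$ is upper semicontinuous, so every set in this union is compact.
\end{proof}

\section{Proof of the non--existence of a universal $K$--system}

\begin{defn}
A topological system $X$ is \emph{thin} if there is $\theta\in(0,1)$ with the following property. There exist arbitrarily slow observables $s$ with values $\pm1$, on some actions, such that $C_u(s)\le\theta$ for all $u\in C(X,[-1,1])$.
\end{defn}

\begin{thm}\label{thm_thin}
If $X$ is thin, then some $K$--action is not a factor of any invariant measure on $X$.
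\end{thm}

The construction is hierarchical, as in D.~Ornstein's example~\cite{O}. A process of the next level switches slowly between the processes of the previous level. To keep the processes of one level apart, we use patterns on widely different scales. This idea is due to J.~Feldman~\cite{Fe}.

\begin{lm}\label{lm_scales}
Let $q,r\in\N$ and $\eta>0$. A free ergodic action has arbitrarily slow observables $d_1,\dots,d_r$ with values in $\{1,\dots,q\}$ that satisfy the following conditions. The distribution of each $d_i$ is within $\eta$ of the uniform one in total variation. For $i\ne j$, we have $\Prob(d_i=d_j)\le1/q+\eta$ in every joining of the two processes.
\end{lm}

\begin{proof}
Choose the observables one by one, with distributions within $\eta/4$ of the uniform one. Given $d_1,\dots,d_{j-1}$, the mean ergodic theorem provides a finite set $W\subset G$ with the following property. For each $i<j$, with probability greater than $1-\eta/4$, every symbol has frequency less than $1/q+\eta/2$ in the word of $d_i$ on $W$. Take $d_j$ to be $(W,\eta/4)$--slow. In a joining, $\Prob(d_i=d_j)$ is the expected frequency of agreement on $W$, which is at most $1/q+\eta$.
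\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_thin}]
Put $\kappa=(1-\theta)/4$. For $t\ge1$ choose an integer $q_t\ge2^{t+2}/\kappa$, and put
\[
\kappa_t=\kappa(1-2^{-t}),\qquad\eta_t=2^{-t-5}\kappa,\qquad I_t=\{\pm1\}\times\{1,\dots,q_t\}.
\]
Let $B_0,B_1,\dots$ be independent Bernoulli actions with base $[0,1]^2$, and let $B_{<t}=B_0\times\dots\times B_{t-1}$. We construct observables $a^t_j\colon B_{<t}\to\{\pm1\}$, $j\in I_t$, such that
\begin{equation}\label{eq_apart}
\Ex\,a^t_ia^t_j<\kappa_t\quad\text{in every joining of the two processes, for }i\ne j .
\end{equation}
For $t=1$ they are given by Lemma~\ref{lm_scales} with $q=2$ and $\eta=\kappa/5$.

\smallskip
\emph{The inductive step.} For real words on a finite set $W\subset G$, write $\langle w,w'\rangle=|W|^{-1}\sum_{g\in W}w(g)w'(g)$. There are a finite set $W$ and sets of words $\cW_j\subset\{\pm1\}^W$, $j\in I_t$, such that the word of $a^t_j$ on $W$ lies in $\cW_j$ with probability greater than $1-\eta_t$, and
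\begin{equation}\label{eq_words}
\langle w,w'\rangle<\kappa_t\qquad\text{for }w\in\cW_i,\ w'\in\cW_j,\ i\ne j .
\end{equation}
Indeed, by ergodicity there are sets of words on $F_n$, with probabilities tending to one, whose empirical distributions tend uniformly to $\law(a^t_j)$. If~\eqref{eq_words} failed for infinitely many $n$, a limit of joint empirical distributions would be a joining that violates~\eqref{eq_apart}.

For $z\in X$ let $\bar u(z)=(u_t(gz))_{g\in W}$. For $\sigma=\pm1$ put
\[
\alpha_\sigma(z)=\max\Big(\{0\}\cup\big\{\langle\bar u(z),w\rangle\colon w\in\cW_{(\sigma,l)},\ 1\le l\le q_t\big\}\Big).
\]
These functions are continuous and take values in $[0,1]$. For signs $w(g)$ and $w'(g)$ we have $|w(g)+w'(g)|=1+w(g)w'(g)$. Hence $\langle\bar u,w\rangle+\langle\bar u,w'\rangle\le1+\langle w,w'\rangle$, and~\eqref{eq_words} gives
\[
\alpha_++\alpha_-\le1+\kappa .
\]
Put $v=\alpha_+-\alpha_-\in C(X,[-1,1])$.

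The action $B_t$ is a product of two Bernoulli actions. On the first one choose an observable $s$ with values $\pm1$ and $C_v(s)<\theta+\eta_t$. By thinness, Lemma~\ref{lm_copy} and upper semicontinuity, such an $s$ exists and can be arbitrarily slow. On the second one choose observables $d_j$, $j\in I_{t+1}$, by Lemma~\ref{lm_scales} with $q=q_t$ and $\eta=\eta_t$. Define
\[
D^t_j=(s,d_j)\in I_t,\qquad a^{t+1}_j=a^t_{D^t_j}.
\]
The vector $D^t=(D^t_j)_j$ can be arbitrarily slow, and we take it at least $(W,\eta_t)$--slow. It is independent of $B_{<t}$. So, for each $j$, outside an event of probability less than $2\eta_t$ the word of $a^{t+1}_j$ on $W$ lies in $\cW_{D^t_j}$.

Lift a joining of $a^{t+1}_i$ and $a^{t+1}_j$, $i\ne j$, to a self--joining of $B_{<t+1}$, and average over $W$. By~\eqref{eq_words} and Lemma~\ref{lm_scales}, the correlation is at most
\[
\kappa_t+(1/q_t+\eta_t)+4\eta_t<\kappa_{t+1}.
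\]
This is~\eqref{eq_apart} for $t+1$. Similarly, in a joining of $B_{<t+1}$ with an invariant measure on $X$,
\[
\Ex\,a^{t+1}_ju_t\le\Ex\,\alpha_s+2\eta_t=\tfrac12\Ex(\alpha_++\alpha_-)+\tfrac12\Ex\,sv+2\eta_t\le\frac{1+\kappa+\theta+5\eta_t}2 .
\]
Since $(1+\theta)/2=1-2\kappa$, we obtain
\begin{equation}\label{eq_avoid}
C_{u_t}(a^{t+1}_j)<1-\kappa,\qquad j\in I_{t+1}.
\end{equation}

By Lemma~\ref{lm_corr}, the inequality $C_{u_t}<1-\kappa$ holds on a neighbourhood of the convex hull of the laws in~\eqref{eq_avoid}. So there are a finite set $E_t$ and $\delta_t>0$ such that
\begin{equation}\label{eq_persist}
C_{u_t}(a^{t+1}_x)<1-\kappa
\end{equation}
for every $(E_t,\delta_t)$--slow observable $x$ with values in $I_{t+1}$ whose process is independent of $B_{<t+1}$. We choose the $E_t$ increasing to $G$ and the $\delta_t$ tending to zero. We require the tail $(D^\tau)_{\tau>t}$ to be $(E_t,\delta_t/2)$--slow.

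\smallskip
\emph{The limit action.} For each $n$ define observables $x_t\in I_t$ on $B=\prod_tB_t$ as follows: $x_t$ is an arbitrary constant for $t\ge n$, and
\begin{equation}\label{eq_chain}
x_t=D^t_{x_{t+1}}
\end{equation}
for $1\le t<n$. Their processes define an invariant measure on $B\times\prod_tI_t^G$. Let $Y$ be the action given by a limit point of these measures as $n\to\infty$. The marginal on $B$ is fixed, so~\eqref{eq_chain} holds on $Y$ for all $t$.

Let $\cY_t$ be the factor of $Y$ generated by $x_\tau$ and $B_\tau$ for $\tau\ge t$. Its independence from $B_{<t}$ passes to the limit. By~\eqref{eq_chain}, the two factors generate $Y$. Thus
\begin{equation}\label{eq_split}
Y\cong\cY_t\times B_{<t}\qquad\text{for every }t .
\end{equation}
Before the limit, $x_{t+1}$ is a function of the tail $(D^\tau)_{\tau>t}$. So it is $(E_t,\delta_t)$--slow on $Y$. The observable $a=a^1_{x_1}$ equals $a^{t+1}_{x_{t+1}}$ for every $t$. By~\eqref{eq_persist}, $C_{u_t}(a)<1-\kappa$ for all $t$. By Lemma~\ref{lm_corr}(3), $Y$ is not a factor of an invariant measure on $X$.

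\smallskip
\emph{The $K$--property.} We claim that $\bigcap_t\cY_t$ is trivial. Let $f$ be a bounded function of $B_{<k}$ and of the word of $x_k$ on a finite set $E\ni e$. As $k$ and $E$ vary, such functions are dense in $L^1(Y)$.

For $t\ge k$ and $j\in I_t$, let $e_t(j)$ be the expectation of $f$ when the process $x_t$ is replaced by the constant $j$ and the lower processes are computed from~\eqref{eq_chain}. On the event that $x_{t+1}$ is constant on $E$, we have $\Ex(f\mid\cY_{t+1})=e_{t+1}(x_{t+1})$. The probability of this event tends to one. The process $D^t$ is also constant on $E$ with probability tending to one. Hence, uniformly in $j$,
\[
e_{t+1}(j)=\sum_{i\in I_t}\Prob(D^t_j=i)\,e_t(i)+o(1).
\]
The distributions of the $D^t_j$ for different $j$ are within $2\eta_t$ of each other. So the $L^1$--distance from $\Ex(f\mid\cY_{t+1})$ to the constants tends to zero, which proves the claim.

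Bernoulli actions are weakly mixing. By~\eqref{eq_split}, an invariant set therefore lies in every $\cY_t$, so $Y$ is ergodic. The actions $Y$ and $\cY_t$ are free, since they have $B_t$ as a factor. By (F3) and~\eqref{eq_split}, the Pinsker factor of $Y$ lies in every $\cY_t$. So it is trivial, and $Y$ is a $K$--action.
\end{proof}

For the second part of Theorem~\ref{thm_K} we need one more lemma. Its proof is postponed to Section~\ref{sec_code}.

\begin{lm}\label{lm_code}
Let $G=\Z$. If some ergodic automorphism of zero entropy is not a factor of any ergodic measure of $X$, then $X$ is thin.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{thm_K}]
By Theorem~\ref{thm_thin}, $X$ is not thin. So (2) follows from Lemma~\ref{lm_code}.

Suppose that a free ergodic action $Y$ is disjoint from all ergodic measures of $X$. By the ergodic decomposition, every joining of $Y$ with an invariant measure on $X$ is a product. The action $Y$ has arbitrarily slow observables $s$ with values $\pm1$ and $|\Ex s|\le1/2$. They satisfy $C_u(s)\le1/2$ for all $u$. So $X$ is thin, a contradiction. This proves (1).
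\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_K}]
The measures $p^{\otimes G}$, $p\in P([0,1])$, form a compact set of ergodic measures. The remark after Lemma~\ref{lm_cut} gives the first assertion.

The group $G$ has a free ergodic action of zero entropy (a generic action is such, see~\cite{V2}). By (F3) it is disjoint from all $K$--actions, so Theorem~\ref{thm_K}(1) gives the second assertion.

Each of the last three classes contains all $K$--automorphisms, and none of its members has the rotation on two points as a factor. So Theorem~\ref{thm_K}(2) applies.
\end{proof}

\section{Actions of slow growth}

We multiply an observable by infinitely many sign perturbations. The $t$-th one is confined to a proportion $1/t$ of the space. Since $1/t\to0$, the scaling entropy does not notice any single perturbation. Since $\sum1/t=\infty$, together they destroy all correlation with $X$.

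\begin{proof}[Proof of Theorem~\ref{thm_slow}]
Suppose that $X$ has zero topological entropy. By the variational principle, all its invariant measures have zero entropy. Let $(Y,\nu)$ be a free ergodic action with scaling entropy $o(\phi)$. It is a factor of a measure on $X$, so it has zero entropy.

We choose arbitrarily slow observables $s_t\colon Y\to\{\pm1\}$, $t\ge1$, such that $f_0=1$ and $f_t=s_1\cdots s_t$ satisfy
\begin{equation}\label{eq_step}
\nu\{s_t=-1\}<\frac1t,\qquad N_{u_i}(f_t)\le\Big(1-\frac1t\Big)N_{u_i}(f_{t-1})+\frac1{t^2}\quad(i\le t).
\end{equation}
To do this, take an arbitrarily slow observable $b$ with values $\pm1$ and $|\Ex b|<1/(2t)$ on a Bernoulli action $B$. Consider a joining of $Y\times B$ with an invariant measure on $X\times\{\pm1\}$. Its marginal on $Y\times X\times\{\pm1\}$ has zero entropy, so by (F3) it is independent of $B$. Hence $N_u(f_{t-1}b)\le|\Ex b|$ for every $u$.

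Let $s$ be a process independent of $Y$ with law $(1-\frac1t)\law(1)+\frac1t\law(b)$. It is as slow as $b$, and $\Prob(s=-1)<1/t$. Since $N_u$ is affine,
\[
N_u(f_{t-1}s)\le\Big(1-\frac1t\Big)N_u(f_{t-1})+\frac1{2t^2}.
\]
Lemma~\ref{lm_copy} and upper semicontinuity now give $s_t$ satisfying~\eqref{eq_step}.

Fix a bounded separable measurable metric $\rho$ on $Y$, and put $\rho_t(y,y')=\rho(y,y')+\frac12|f_t(y)-f_t(y')|$. After $s_t$ has been chosen, choose $n_t>n_{t-1}$ (with $n_0=0$) such that
\begin{equation}\label{eq_nt}
\Ent_{1/t}(Y,\nu,G^n_{av}\rho_t)\le\phi(n)/t\qquad\text{for }n\ge n_t .
\end{equation}
Let $x$ be the infinite product of the $s_t$, defined on $\widehat Y$ as in Section~\ref{sec_prod}. We require the tail $(s_\tau)_{\tau>t}$ to be $(\bigcup_{n<n_t}F_n,1/t)$--slow. We also require it to be so slow that $x$ is defined and
\[
N_{u_i}(x)\le N_{u_i}(f_t)+1/t\qquad(i\le t).
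\]
This is possible by Section~\ref{sec_prod} and Lemma~\ref{lm_corr}.

By~\eqref{eq_step}, $tN_{u_i}(f_t)\le(t-1)N_{u_i}(f_{t-1})+1/t$ for $t\ge i$. Therefore $N_{u_i}(f_t)\to0$, and
\begin{equation}\label{eq_zero}
N_{u_i}(x)=0\qquad\text{for all }i .
\end{equation}

Next we estimate the scaling entropy of $\widehat Y$, using the metric $\hat\rho=\rho(y,y')+\frac12|\sigma-\sigma'|$. Let $n_t\le n<n_{t+1}$. Outside a set of measure less than $1/t+t^{-1/2}$, the following two statements hold.
\begin{itemize}
\item We have $s_\tau(gy)=s_\tau(y)$ for all $\tau>t+1$ and $g\in F_n$.
\item The proportion of $g\in F_n$ with $s_{t+1}(gy)=-1$ is at most $t^{-1/2}$.
\end{itemize}
The first follows from the slowness of the tail, and the second from~\eqref{eq_step} and Markov's inequality. For such points, \eqref{eq_prod} gives
\[
x(g\hat y)=\sigma f_{t+1}(y)\cdot f_t(gy)
\]
for all but a proportion $t^{-1/2}$ of $g\in F_n$. Split each set of a cover realizing~\eqref{eq_nt} according to the sign $\sigma f_{t+1}(y)$. For $\eps>2/t+2t^{-1/2}$ we obtain
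\[
\Ent_\eps(\widehat Y,G^n_{av}\hat\rho)\le1+\phi(n)/t .
\]
Since $\phi\to\infty$, the action $\widehat Y$ has scaling entropy $o(\phi)$.

A two--point extension of $Y$ is either ergodic or a union of two copies of $Y$. In both cases, its ergodic components are factors of invariant measures on $X$, by hypothesis. Since $N_{u_i}$ is affine and nonnegative, \eqref{eq_zero} holds on each component. This contradicts Lemma~\ref{lm_corr}.
\end{proof}

\section{Proof of Lemma~\ref{lm_code}}\label{sec_code}

We encode the orbit of a point in a slow sequence of signs, so that any good approximation of this sequence determines the orbit. Zero entropy leaves room for a random code that does this. A related statement is the theorem of D.~Ornstein and B.~Weiss that zero entropy systems have tight extensions~\cite{OW2}.

Let $(Y,\nu,T)$ be the product of the given automorphism with a nontrivial mixing automorphism of zero entropy. It is ergodic and aperiodic, it has zero entropy, and it is not a factor of any invariant measure on $X$.

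Fix $\delta>0$. On the mixing factor choose an observable $s_0=f_0$ with values $\pm1$ such that $\nu\{s_0\circ T\ne s_0\}<\delta/2$ and $|\Ex s_0|<1/10$. Put $b_0=1/20$. By mixing, there is $k_0\ge 1$ such that the inequality
\begin{equation}\label{eq_auto}
\Big|\int f_t\cdot(f_t\circ T^k)\,d\nu\Big|\le b_t\qquad\text{for all }|k|\ge k_0
\end{equation}
holds for $t=0$.

We construct $s_t$ and $f_t=f_{t-1}s_t$ inductively, keeping~\eqref{eq_auto} with $b_t=b_{t-1}+10\eta_t$. The number $\eta_t>0$ is chosen at the beginning of step $t$. It may be as small as we wish, and we take $\sum_t\eta_t<\min\{\delta/2,1/200\}$. Thus $b_t<1/10$.

\smallskip
\emph{The columns.} Write $\eta=\eta_t$ and $f=f_{t-1}$. Choose a finite partition $\xi_t$ such that
\begin{equation}\label{eq_fine}
\nu\{y\colon\xi_t(T^ky)=\xi_t(y)\}<\frac\eta{2k_0}\qquad\text{for all }k\ne0 .
\end{equation}
A partition of the mixing factor into sets of small measure achieves this for large $|k|$. By aperiodicity, a refinement deals with the remaining $k$. We also arrange that the $\xi_t$ increase and separate points. Then the sets
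\[
\Delta_t=\{(y,y')\colon\xi_t(T^ky)=\xi_t(y')\text{ for some }|k|<k_0\}
\]
decrease to $\Delta=\{(y,T^ky)\colon y\in Y,\ |k|<k_0\}$.

Consider the majority of $m$ consecutive terms in a sequence of independent fair signs. Choose an odd $m$ so large that this majority changes with probability less than $\eta/4$ when the window moves by one step. Put $\gamma=\eta^2/(100m^2)$.

Apply the Shannon--McMillan--Breiman theorem, the ergodic theorem, and Rokhlin's lemma with a base independent of the partition into names of length $h$. For every large $h$ we obtain at most $e^{\gamma h}$ disjoint Rokhlin columns of height $h$, of total measure greater than $1-\eta$, with the following properties. Both $\xi_t$ and $f$ are constant on each level. If $f(c,i)$ is the value of $f$ on level $i$ of column $c$, then
\begin{equation}\label{eq_typical}
\Big|\sum_{0\le i<h-k}f(c,i)f(c,i+k)\Big|\le(b_{t-1}+\eta)(h-k)\qquad\text{for }k_0\le k<m .
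\end{equation}

\smallskip
\emph{The random code.} Take independent fair signs $\omega_{c,i}$, $0\le i<h+m$. On level $i$ of column $c$, let $s_t$ be the majority of $\omega_{c,i},\dots,\omega_{c,i+m-1}$. Outside the columns put $s_t=1$. For columns $c,c'$ and $|k|<h$, put
\[
S(c,c',k)=\sum_if_t(c,i)\,f_t(c',i+k),
\]
where the sum is over those $i$ for which both levels exist.

The expectation of $S(c,c',k)$ is zero unless $c=c'$ and $|k|<m$. In that case it equals $\sum_if(c,i)f(c,i+k)$ times a number in $[-1,1]$. The sum $S(c,c',k)$ depends on at most $4h$ signs, and changing one sign alters it by at most $4m$. By McDiarmid's inequality~\cite{M},
\[
\Prob\big(|S-\Ex S|\ge\eta h\big)\le2\exp\Big(-\frac{\eta^2h}{32m^2}\Big).
\]
There are at most $2he^{2\gamma h}$ triples $(c,c',k)$. So, with probability tending to one as $h\to\infty$,
\begin{equation}\label{eq_conc}
|S(c,c',k)-\Ex S(c,c',k)|<\eta h\qquad\text{for all }c,c',k .
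\end{equation}
The expectation of $\nu\{s_t\circ T\ne s_t\}$ is at most $\eta/4+2/h$. For large $h$ we can therefore fix the signs so that~\eqref{eq_conc} holds and $\nu\{s_t\circ T\ne s_t\}<\eta$.

\smallskip
\emph{Self--joinings.} Fix an integer $L_t\ge h/\eta$. We claim that every self--joining $\lambda$ of $Y$ satisfies
\begin{equation}\label{eq_self}
\int\Big|\frac1{L_t}\sum_{0\le n<L_t}f_t(T^ny)f_t(T^ny')\Big|\,d\lambda\le\lambda(\Delta_t)+b_{t-1}+9\eta .
\end{equation}

The times at which one of the two points is outside the columns contribute at most $2\eta$. The remaining times split into intervals, each of which is the overlap of a passage of $y$ through a column with a passage of $y'$ through a column. At most two of these intervals are cut by the ends of $[0,L_t)$. They contribute at most $2h/L_t\le2\eta$.

Each of the other intervals begins when one of the points enters a column, so there are at most $4L_t/h$ of them. The sum over such an interval is some $S(c,c',k)$. If $c=c'$ and $|k|<k_0$, the pair lies in $\Delta_t$ throughout the interval. These intervals contribute at most $\lambda(\Delta_t)$. For any other interval, of length $l$, formulas~\eqref{eq_typical} and~\eqref{eq_conc} give $|S|\le(b_{t-1}+\eta)l+\eta h$. These intervals contribute at most $b_{t-1}+5\eta$. This proves~\eqref{eq_self}.

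If $\lambda$ is the graph joining of $T^k$ with $|k|\ge k_0$, then $\lambda(\Delta_t)<\eta$ by~\eqref{eq_fine}. So~\eqref{eq_self} implies~\eqref{eq_auto} for $t$, and the induction continues. We choose the later parameters so that $L_t\sum_{\tau>t}\eta_\tau<1/t$.

\smallskip
\emph{Decoding.} Let $x$ be the infinite product of $s_0,s_1,\dots$ on $\widehat Y$. It changes its value in one step with probability less than $\delta$. By~\eqref{eq_prod}, outside a set of measure $1/t$ its word on $[0,L_t)$ agrees with that of $f_t$ up to a common sign. Apply~\eqref{eq_self} and let $t\to\infty$. For every self--joining $\lambda$ of $\widehat Y$ we obtain
\begin{equation}\label{eq_final}
\int x\otimes x\,d\lambda\le\lambda\{(y,y')\in\Delta\}+\frac1{10}.
\end{equation}

Consider a joining of $\widehat Y$ with a measure $\mu\in M(X)$. Let $\nu_z$ be the conditional distribution of $y$ given $z\in X$. Let $A$ be the invariant set of those $z$ for which some $T$--orbit has $\nu_z$--measure greater than $1/2$. This orbit is unique, and it contains finitely many atoms of maximal mass. Let $\pi(z)$ be the first of them in the order of the orbit.

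The map $\pi\colon A\to Y$ is measurable and equivariant. Since $\pi(z)$ is an atom of $\nu_z$, the measure $\pi_*(\mu|_A)$ is absolutely continuous with respect to $\nu$. By ergodicity it equals $\mu(A)\nu$. As $Y$ is not a factor of an invariant measure on $X$, we conclude that $\mu(A)=0$. Hence $(\nu_z\times\nu_z)(\Delta)\le1/2$ almost everywhere.

Apply~\eqref{eq_final} to two copies of $\widehat Y$ that are relatively independent over $X$. This gives
\[
\|\Ex(x\mid z)\|_2^2\le\int(\nu_z\times\nu_z)(\Delta)\,d\mu(z)+\frac1{10}\le\frac35 .
\]
Thus $C_u(x)\le\sqrt{3/5}$ for all $u\in C(X,[-1,1])$. Since $\delta$ was arbitrary, $x$ can be arbitrarily slow. So $X$ is thin. \qed

\end{document}
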